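\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{On Chaos and Stationary Innovations for Quantum Filtering Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical work has long suggested that the state of a continuously observed
quantum system can have a positive Lyapunov exponent away from the classical
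limit. We prove that this happens, already for a driven qubit under homodyne
detection. For every controllable finite-dimensional system we compute the
leading term of the exponent near the non-informative phase of the detector and
find the threshold at which it changes sign. The same threshold decides the
stationary innovations problem: below it the innovation process generates the
output, and above it it does not. We also construct chaotic filters with one
self-adjoint coupling operator and a time-independent Hamiltonian, and chaotic
filters with inefficient detection.
\end{abstract}

\section{Introduction}

\subsection{Aims and background}

The state of a quantum system under continuous observation obeys the filtering
equation of Belavkin \cite{Bel}, see the books \cite{BG}, \cite{WM}. The
Schr\"odinger and Lindblad evolutions never increase the trace distance between
two states. The filtering equation is nonlinear, so one can ask whether two of its
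solutions, started close together and driven by the same noise, can separate
exponentially fast.

Chaotic behavior of quantum trajectories near the classical limit was observed in
\cite{SR}, \cite{BPS}, \cite{BHJ}. Habib, Jacobs and Shizume \cite{HJS} then
reported a positive Lyapunov exponent far from this limit, for a Duffing
oscillator with observed position. For related models the survival of chaos in the
quantum regime has been disputed, see \cite{OO}, \cite{KP}, \cite{FJS}, and
Eastman, Hope and Carvalho \cite{EHC} found that the sign of the exponent can
depend on the detection scheme. These results are numerical. To our knowledge,
positivity of the exponent has not been proved for any quantum filter with a
stationary regime. The closest rigorous results concern two solutions fed with the
same \emph{output}, rather than the same noise, and they point the other way: such
solutions approach each other unless there are dark subspaces, see \cite{MK},
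\cite{BFPP}.

The noise in question is the innovation process, and this links chaos with the
innovations problem of filtering theory: does the innovation carry the same
information as the output? On the half-line the answer is positive, by \cite{AM}
for classical signals independent of the noise, and by the strong solvability of
the filtering equation in the quantum case (see \cite{BG}, and \cite{Kol} for
unbounded coupling operators). For a filter that has been running since time
$-\infty$, the question is a version of the Wiener--Rosenblatt problem \cite{Ros}
of representing a stationary process as a causal function of its innovations.

We show that chaotic quantum filters exist and that the stationary innovations
problem has a negative answer for all of them. For example, for a qubit with Rabi
frequency $\om$, dephasing rate $\Ga$ and homodyne phase $\varphi$ close to
$\pi/2$, the exponent is
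\begin{equation}
\label{eqintro}
\frac{4\Ga\,(2\Ga^2-7\om^2)}{45\,\om^2}\cos^2\varphi+O(|\cos\varphi|^3).
\end{equation}
All our systems are finite-dimensional. We prove nothing about the Duffing
oscillator itself.

Several general tools are borrowed. The expression of a Lyapunov exponent as an
average over the unit tangent bundle is due to Khasminskii \cite{Kh}. Second order
expansions of exponents near random isometries were obtained, for maps of spheres,
by Dolgopyat and Krikorian \cite{DK}. The relation between the exponent, the
two-point motion and the atoms of conditional laws goes back to Le Jan \cite{LJ}
and to Baxendale and Stroock \cite{BS}.

\subsection{Main objects}

Let $H$ and $A$ be Hermitian operators in $\CC^d$, $d\ge 2$. The coupling operator
is $L=e^{i\varphi}A$, and we write $c=\cos\varphi$, $s=\sin\varphi$. For Hermitian
matrices we put $\langle X,X'\rangle=\tr XX'$ and denote by $\|X\|$ the
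Hilbert--Schmidt norm. The norm in $\CC^d$ is $|\cdot|$. By $\PC$ we denote the
manifold of pure states (projections of rank one). The letter $C$ stands for
constants that may change from line to line.

The \emph{linear filtering equation} with \emph{output} $Y$ is
\begin{equation}
\label{eqlin}
d\chi_t=-(iH+\tfrac12A^2)\chi_t\,dt+L\chi_t\,dY_t.
\end{equation}
By It\^o's formula, $\rho_t=\chi_t\chi_t^*/|\chi_t|^2$ solves the \emph{nonlinear
filtering equation}
\begin{equation}
\label{eqnonlin}
d\rho_t=\LC\rho_t\,dt+V(\rho_t)\,dB_t,\qquad
dB_t=dY_t-2c\langle A,\rho_t\rangle\,dt,
\end{equation}
where
\[
\LC=\Om+\tfrac12K^2,\qquad \Om\rho=-i[H,\rho],\qquad K\rho=i[A,\rho],
\]
\[
V(\rho)=sK\rho+cM(\rho),\qquad M(\rho)=A\rho+\rho A-2\langle A,\rho\rangle\rho .
\]
Under the physical probability the \emph{innovation} $B$ is a Brownian motion.
Adding scalars to $H$ or $A$ does not change $\LC$ and $V$, so we normalize
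$\tr H=\tr A=0$. The operators $\Om$ and $K$ are skew-symmetric.

Given $B$, the first equation in \eqref{eqnonlin} has a unique strong solution,
and it preserves $\PC$ (see \cite{BG}). As $\PC$ is compact and the coefficients
are smooth, it generates a stochastic flow of diffeomorphisms $\Phi_{t',t}$ of
$\PC$ (see \cite{Ku}). For a tangent vector $\De_0\ne0$, the derivative
$\De_t=D\Phi_{0,t}(\rho_0)\De_0$ solves
\begin{equation}
\label{eqvar}
d\De_t=\LC\De_t\,dt+V'(\rho_t)\De_t\,dB_t.
\end{equation}
The \emph{Lyapunov exponent} is the growth rate of $\De_t$. Our bounds will apply
to all limit points of $t^{-1}\log\|\De_t\|$ and to all initial data.

A \emph{stationary solution} is a $\PC$-valued solution of \eqref{eqnonlin} on the
whole line, such that the law $\mu$ of $\rho_t$ does not depend on $t$ and the
increments of $B$ after any time are independent of the past. Stationary solutions
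exist because $\PC$ is compact. We denote by $\FC^B_t$ and $\FC^Y_t$ the completed
$\sigma$-algebras generated by the increments of $B$ and $Y$ on $(-\infty,t]$. The
\emph{stationary innovations problem} asks whether $\FC^B_t=\FC^Y_t$.

\begin{remark}
The Lindblad generator $\LC$ does not depend on $\varphi$. For $\varphi=0$ one has
the usual continuous measurement of the observable $A$. For $\varphi=\pi/2$ the
output is pure noise, the flow consists of unitary conjugations, and the exponent
is zero. Both phases have been realized for superconducting qubits \cite{Mu}.
\end{remark}

\subsection{Content}

In Section \ref{secgen} we derive the equation for the distance between two
solutions, give a criterion of chaos, and draw its consequences (Theorem
\ref{thgen}).

In Section \ref{sechom} we find the threshold of chaos for $\varphi$ near $\pi/2$
and the error of the best estimate of the state from the innovations (Theorem
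\ref{thhom}). We then evaluate the threshold for a qubit and bound it in all
dimensions (Theorem \ref{thexpl}).

In Section \ref{secsa} we construct chaotic filters with $\varphi=0$ (Theorem
\ref{thsa}). This requires a different argument. Section \ref{secmix} treats mixed
states and inefficient detection (Theorem \ref{thmix}).

\section{Pairs of trajectories}
\label{secgen}

\subsection{The distance between two solutions}

We treat two situations together. In the first, $\De_t=\rho'_t-\rho_t$ is the
difference of two distinct solutions driven by the same $B$, and we put
$h=\|\De\|$. In the second, $\De_t$ solves \eqref{eqvar}, and we put $h=0$. In both
cases let $X=\De/\|\De\|$.

For a polynomial vector field $F$ on the Hermitian matrices of unit trace, the
quotient $F^\sharp=(F(\rho+hX)-F(\rho))/h$ is a polynomial in $(\rho,X,h)$. The
\emph{lift} $\hat F$ of $F$ is the vector field
\[
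\dot\rho=F(\rho),\qquad \dot X=F^\sharp-\langle X,F^\sharp\rangle X,\qquad
\dot h=h\langle X,F^\sharp\rangle .
\]
Writing \eqref{eqnonlin} in the Stratonovich form, we see that $(\rho,X,h)$ is a
diffusion with the generator
\begin{equation}
\label{eqgenerator}
\GC=\hat V_0+\tfrac12\hat V^2,\qquad V_0(\rho)=\LC\rho-\tfrac12V'(\rho)V(\rho).
\end{equation}
This operator takes polynomials to polynomials.

For pure states the triple has a normal form. There are orthonormal vectors
$e_0,e_1$ such that, with $P=e_0e_0^*+e_1e_1^*$ and
\[
X_1=\frac{e_0e_1^*+e_1e_0^*}{\sqrt2},\quad
X_2=\frac{i(e_0e_1^*-e_1e_0^*)}{\sqrt2},\quad
X_3=\frac{e_0e_0^*-e_1e_1^*}{\sqrt2},
\]
one has
\begin{equation}
\label{eqnormal}
X=X_1,\qquad \rho=\frac P2+\frac b{\sqrt2}X_3-\frac h2X_1,\qquad
i[\rho,X]=bX_2,\qquad b=\sqrt{1-h^2/2}.
\end{equation}
Let $\KC_h$ be the set of these triples with a given $h\in[0,\sqrt2]$, and let
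$\KC$ be their compact union. Each $\KC_h$ is a single orbit of $SU(d)$ acting by
conjugation, and $\KC_0$ is the unit tangent bundle of $\PC$. We write
\[
\al=\langle A,\rho\rangle,\qquad x=\langle A,X\rangle,\qquad
y=\langle A,X_2\rangle,\qquad z=\langle A,X_3\rangle .
\]

\begin{prop}
Let $N=M^\sharp=AX+XA-2(\al+hx)X-2x\rho$. Then
\begin{equation}
\label{eqlog}
d\log\|\De\|=Q\,dt+c\langle X,N\rangle\,dB,\qquad Q=2sc\,g+c^2q,
\end{equation}
where
\begin{equation}
\label{eqgq}
g=\langle A,X\rangle\langle A,i[\rho,X]\rangle,\qquad
q=\tfrac12\|N\|^2-\tfrac12\|KX\|^2-\langle X,N\rangle^2 .
\end{equation}
These formulas hold for mixed states too. On $\KC$ they give
\begin{equation}
\label{eqgqpure}
g=bxy,\qquad q=b^2x^2-y^2-(1+b^2)z^2,\qquad \langle X,N\rangle=-\sqrt2\,bz .
\end{equation}
\end{prop}

\begin{proof}
Since $\langle X,KX\rangle=0$, It\^o's formula gives the stochastic term in
\eqref{eqlog} and
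\[
Q=\langle X,\LC X\rangle+\tfrac12\|sKX+cN\|^2-c^2\langle X,N\rangle^2 .
\]
Here $\langle X,\LC X\rangle=-\frac12\|KX\|^2$. By cyclicity of the trace, $KX$ is
orthogonal to $AX+XA$, so $\langle KX,N\rangle=2x\langle X,K\rho\rangle=2g$. This
proves \eqref{eqlog}.

On $\KC$ the matrices $N-PNP$ and $KX-P(KX)P$ have equal norms. Moreover $PAP$
equals $xX_1+yX_2+zX_3$ up to a multiple of $P$, whence
\[
PNP=-\sqrt2\,b\,(zX_1+xX_3),\qquad \|P(KX)P\|^2=2(y^2+z^2).
\]
Together with \eqref{eqnormal} this yields \eqref{eqgqpure}.
\end{proof}

\subsection{A criterion of chaos and its consequences}

We call the filter \emph{chaotic} if there are a polynomial $u$ and a number
$\delta>0$ such that
\begin{equation}
\label{eqchaos}
Q+\GC u\ge\delta\quad\text{on }\KC_0 .
\end{equation}
This is an open condition on $(H,A,\varphi)$. Theorem \ref{thgen} below justifies
the name.

A probability $\nu$ on $\KC_0$ is invariant if and only if $\int\GC f\,d\nu=0$ for
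all polynomials $f$. Indeed, polynomials are dense in $C^2(\KC_0)$, and the
semigroup preserves smooth functions.

\begin{prop}
\label{propdual}
The filter is chaotic if and only if $\int Q\,d\nu>0$ for every invariant
probability $\nu$ on $\KC_0$.
\end{prop}

\begin{proof}
Necessity follows by integrating \eqref{eqchaos}. If \eqref{eqchaos} fails, the
affine space $\{Q+\GC u\}$ does not meet the open cone of strictly positive
functions in $C(\KC_0)$. By the Hahn--Banach theorem there is a probability $\nu$
with $\int(Q+\GC u)\,d\nu\le0$ for all polynomials $u$. Then $\nu$ is invariant and
$\int Q\,d\nu\le0$.
\end{proof}

\begin{prop}
\label{propout}
Suppose that $\int Q\,d\nu\ne0$ for every invariant probability $\nu$ on $\KC_0$.
Then, for any stationary solution, $\rho_t$ is $\FC^Y_t$-measurable. Consequently
$\FC^B_t\subset\FC^Y_t$, with equality if and only if $\rho_0$ is
$\FC^B_0$-measurable.
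\end{prop}

\begin{proof}
The assumption forces $c\ne0$. Let $U_{t',t}$ be the propagator of \eqref{eqlin}.
It is a function of the increments of $Y$. Let $\Psi_{t',t}$ be its action on
$\PC$, so that $\rho_t=\Psi_{t',t}\rho_{t'}$. Differentiating \eqref{eqnonlin} with
$Y$ kept fixed, we see that the derivative of $\Psi$ along $\rho_t$ solves
\eqref{eqvar} with the extra drift $-2c\langle A,\De\rangle V(\rho)$. The
corresponding generator $\GC^Y$ on $\KC_0$ agrees with $\GC$ where $x=0$, and the
drift of $\log\|\De\|$ becomes
\[
Q^Y=Q-2cx(sy+cx)=-c^2(x^2+y^2+2z^2).
\]
A $\GC^Y$-invariant probability with $\int Q^Yd\nu=0$ would be carried by the set
$\{x=y=z=0\}$. It would then be $\GC$-invariant with $\int Q\,d\nu=0$, which is
excluded. As in Proposition \ref{propdual}, we get $Q^Y+\GC^Yu\le-\delta<0$ for
some polynomial $u$. It\^o's formula shows that $\|D\Psi_{0,t}(\rho_0)\|\to0$ a.s.
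By stationarity, $\|D\Psi_{-t,0}(\rho_{-t})\|\to0$ in probability.

Write $U=U_{-t,0}$ and $\rho_{-t}=\psi\psi^*$. Let $v$ be a unit vector maximizing
$|Uv|$, chosen as a measurable function of $U$. Then
\[
\frac{|U\psi\wedge Uv|}{|U\psi|\,|Uv|}\le\frac{|U\psi\wedge Uv|}{|U\psi|^2}
\le\|D\Psi_{-t,0}(\rho_{-t})\| .
\]
Thus the projections on $Uv$, which are $\FC^Y_0$-measurable, converge to $\rho_0$
in probability. The remaining claims follow from stationarity and the relation
between $B$ and $Y$ in \eqref{eqnonlin}.
\end{proof}

For a stationary solution let $\mu_B$ be the conditional law of $\rho_0$ given
$\FC^B_0$. It is also the conditional law given the whole of $B$. Since $\rho_{-t}$
is independent of the increments of $B$ on $[-t,0]$, the conditional law of
$\rho_0$ given these increments is $\Phi_{-t,0}\mu$. By martingale convergence,
$\Phi_{-t,0}\mu\to\mu_B$ weakly a.s. Therefore
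\begin{equation}
\label{eqpair}
\mu^{(2)}:=\E\,(\mu_B\otimes\mu_B)=\lim_{t\to\infty}\mathrm{Law}(\rho_t,\rho'_t),
\qquad (\rho_0,\rho'_0)\sim\mu\otimes\mu ,
\end{equation}
where the two solutions on the right are driven by the same noise. By the Feller
property, $\mu^{(2)}$ is invariant for the motion of pairs.

\begin{theorem}
\label{thgen}
Suppose that \eqref{eqchaos} holds.

(i) For every $\rho_0\in\PC$ and every tangent vector $\De_0\ne0$, a.s.
\[
\liminf_{t\to\infty}\frac1t\log\|\De_t\|\ge\delta,\qquad
\limsup_{t\to\infty}\frac1t\log|\tr A\De_t|\ge\delta .
\]

(ii) There are $\kappa,C>0$ such that any two distinct $\PC$-valued solutions with
the same $B$ and deterministic initial states satisfy
$\limsup_{t\to\infty}\E\|\rho_t-\rho'_t\|^{-\kappa}\le C$.

(iii) For every stationary solution, $\mu_B$ a.s. has no atoms, and $\FC^B_t$ is
strictly contained in $\FC^Y_t$.
\end{theorem}

\begin{proof}
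Step 1. The process $\log\|\De_t\|+u$ has drift at least $\delta$. Its martingale
part has a bounded integrand and is therefore $o(t)$. This gives the first
inequality in (i). It also shows that the time averages of $Q$ have lower limit at
least $\delta$. Since $Q\le C|x|$ on $\KC_0$, the process
$x_t=\tr A\De_t/\|\De_t\|$ does not tend to zero, and the second inequality
follows.

Step 2. By continuity, $Q+\GC u\ge\delta/2$ on $\KC_h$ for all $h\le h_0$, with
some $h_0>0$. The function $\Theta=h^{-\kappa}e^{-\kappa u}$ satisfies
\[
\GC\Theta\le\bigl(-\kappa(Q+\GC u)+C\kappa^2\bigr)\Theta .
\]
For small $\kappa$ it follows that $\GC\Theta\le-\kappa\delta\Theta/4+C$ wherever
$h>0$. Localization and Fatou's lemma give
$\E\Theta_t\le e^{-\kappa\delta t/4}\Theta_0+C$, which is (ii).

Step 3. Let us check that $\mu$ has no atoms. Otherwise let $\rho^*$ be one of the
finitely many atoms of maximal mass. Since
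$\mu\{\rho^*\}=\E\,\mu\{\Phi_{0,t}^{-1}\rho^*\}$, the point $\Phi_{0,t}^{-1}\rho^*$
is a.s. such an atom too. By continuity in $t$ it equals $\rho^*$. Hence $\rho^*$
is a constant solution, so $\LC\rho^*=0$ and
$\|K\rho^*\|^2=-2\langle\rho^*,\LC\rho^*\rangle=0$. Then $\tr A\De=0$ for all
tangent vectors $\De$ at $\rho^*$, contrary to (i).

Thus $\mu\otimes\mu$ does not charge the diagonal, and (ii) and \eqref{eqpair} give
$\mu^{(2)}(h<\theta)\le C\theta^\kappa$ for all $\theta>0$. So $\mu^{(2)}$ does not
charge the diagonal either, which means that $\mu_B$ has no atoms. Proposition
\ref{propout} completes the proof.
\end{proof}

\section{Homodyne detection near the non-informative phase}
\label{sechom}

\subsection{The threshold: general results}

In this section $H,A$ are fixed, $c$ is small and $s=\sqrt{1-c^2}$. Constants
depend only on $H$ and $A$. We use the standard controllability assumption.

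\medskip
{\it Hypothesis C.} The matrices $iH$ and $iA$ generate the Lie algebra $su(d)$.
\medskip

For a polynomial $f(\rho,X,h)$ let $\bar f$ be its average over the action of
$SU(d)$. For $c=0$ the generator is $\GC_0=\hat\Om+\frac12\hat K^2$, and
$\hat\Om,\hat K$ are generators of this action.

In any finite-dimensional $SU(d)$-invariant space of polynomials, the equation
\begin{equation}
\label{eqpoisson}
\GC_0u=\bar f-f,\qquad \bar u=0,
\end{equation}
has a unique solution. Indeed, $\hat\Om$ and $\hat K$ are skew-symmetric for an
invariant inner product. So $\GC_0u=0$ implies first $\hat Ku=0$, then
$\hat\Om u=0$, and then $u=\bar u$ by Hypothesis C. Thus $\GC_0$ is injective, and
hence bijective, on the subspace $\{\bar u=0\}$.

Put $a^2=\tr A^2/(d^2-1)$. By Schur's lemma, the average of
$\langle A,X\rangle\langle A,X'\rangle$ is $a^2\langle X,X'\rangle$ for traceless
$X,X'$. In particular $\bar g=0$. The polynomials $\beta(X,i[\rho,X])$ with
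bilinear $\beta$ form an invariant space containing $g$. Let $u$ be the solution in
this space of
\begin{equation}
\label{equ}
\GC_0u=-g,\qquad \bar u=0 .
\end{equation}
With $\nu_0$ the $SU(d)$-invariant probability on $\KC_0$, define
\begin{equation}
\label{eqSR}
S=\int gu\,d\nu_0=\frac12\int(\hat Ku)^2d\nu_0\ge0,\qquad R=\frac{4(d-1)S}{a^2}.
\end{equation}
So $R$ is obtained from $H$ and $A$ by solving a finite linear system.

\begin{prop}
\label{propkey}
Under Hypothesis C there is a polynomial $u_2$, independent of $c$, such that
uniformly on $\KC$
\begin{equation}
\label{eqkey}
Q+\GC(2cu+c^2u_2)=2a^2c^2\Bigl(R-1-\frac{d}{2(d-1)}\,Rh^2\Bigr)+O(|c|^3).
\end{equation}
\end{prop}

\begin{proof}
Step 1. The field $M$ is equivariant under conjugation by $e^{itA}$. Hence
$M'(\rho)K\rho=KM(\rho)$, and $\hat K$ commutes with $\hat M$. From
\eqref{eqgenerator},
\[
V_0=\Om\rho-cKM(\rho)+O(c^2)=\Om\rho+c\bigl(T(\rho)+\Om_1\rho\bigr)+O(c^2),
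\]
where $T(\rho)=2\langle A,\rho\rangle K\rho$ and $\Om_1\rho=-i[A^2,\rho]$.
Therefore, on any fixed polynomial and uniformly on compact sets,
\[
\GC=\GC_0+c\,\GC_1+O(c^2),\qquad \GC_1=\hat T+\hat\Om_1+\hat K\hat M .
\]
By \eqref{eqlog} and \eqref{equ},
\[
Q+\GC(2cu)=c^2(q+2\GC_1u)+O(|c|^3).
\]
Let $u_2$ solve \eqref{eqpoisson} with $f=q+2\GC_1u$. Functions in the ranges of
$\hat\Om_1$ and $\hat K$ have zero average. Hence
\begin{equation}
\label{eqaver}
Q+\GC(2cu+c^2u_2)=c^2\bigl(\bar q+2\,\overline{\hat Tu}\bigr)+O(|c|^3).
\end{equation}
Purity of the states has not been used so far.

Step 2. On $\KC$ averages are continuous functions of $h$ alone. By
\eqref{eqgqpure}, $\bar q=-2a^2$. Both $g$ and $u$ are bilinear in $X=X_1$ and
$i[\rho,X]=bX_2$, so
\[
\overline{gu}=b^2S=(1-h^2/2)S .
\]
The field $T=2\al K$ preserves the uniform measure on $\PC$, because $K$ does and
$\al$ is constant along $K$. Hence $\hat T$ preserves the law of a pair of
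independent uniform states. Under this law $h$ has density proportional to
$h^{2d-3}$ on $[0,\sqrt2]$. Further, $T^\sharp=2(\al+hx)KX+2xK\rho$, so that
$\hat Th=2hg$. For smooth $\phi$ with compact support in $(0,\sqrt2)$, the mean of
$\hat T(\phi(h)u)$ vanishes, that is,
\[
\int\bigl(\phi(h)\,\overline{\hat Tu}+2h\phi'(h)\,\overline{gu}\bigr)h^{2d-3}dh=0 .
\]
Consequently
\[
\overline{\hat Tu}=2S\,h^{3-2d}\bigl(h^{2d-2}-\tfrac12h^{2d}\bigr)'
=2S\,(2d-2-d\,h^2),
\]
and by continuity this holds at the endpoints too. Substitution in \eqref{eqaver}
gives \eqref{eqkey}.
\end{proof}

\begin{theorem}
\label{thhom}
Assume Hypothesis C and let $c\ne0$ be sufficiently small.

(i) For every $\rho_0\in\PC$ and every tangent vector $\De_0\ne0$, a.s.
\[
\limsup_{t\to\infty}\Bigl|\frac1t\log\|\De_t\|-2a^2(R-1)c^2\Bigr|\le C|c|^3 .
\]

(ii) If $R<1$, any two $\PC$-valued solutions with the same $B$ a.s. approach each
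other exponentially fast, and $\FC^B_t=\FC^Y_t$ for every stationary solution.

(iii) If $R>1$, the filter is chaotic. Every stationary solution has
$\FC^B_t\ne\FC^Y_t$, and
\begin{equation}
\label{eqorder}
\E\,\bigl\|\rho_0-\E(\rho_0\,|\,B)\bigr\|^2
=\Bigl(1-\frac1d\Bigr)\Bigl(1-\frac1R\Bigr)+O(|c|).
\end{equation}
\end{theorem}

\begin{proof}
The left side of \eqref{eqkey} is the drift of $\log\|\De\|+2cu+c^2u_2$, whose
martingale part is $o(t)$. Taking $h=0$ gives (i).

If $R<1$, this drift is bounded above by a negative constant on the whole of $\KC$.
So all distances decay exponentially. By \eqref{eqpair}, $\mu^{(2)}$ is carried by
the diagonal, that is, $\mu_B$ is a point mass. Also $\int Q\,d\nu<0$ for all
invariant $\nu$ on $\KC_0$, so Proposition \ref{propout} gives (ii).

If $R>1$, then \eqref{eqkey} implies \eqref{eqchaos}, and Theorem \ref{thgen}
applies. Start the motion of pairs from $\mu^{(2)}$. It is stationary and $h>0$
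a.s., so $t^{-1}\log(h_t/h_0)\to0$ in probability. As $Q$ is bounded, \eqref{eqlog}
yields $\int Q\,d\mu^{(2)}=0$. Integrating \eqref{eqkey} we obtain
\[
\int h^2\,d\mu^{(2)}=\frac{2(d-1)}d\cdot\frac{R-1}R+O(|c|).
\]
By the definition of $\mu^{(2)}$, the left side of \eqref{eqorder} is half of this
integral.
\end{proof}

\begin{remark}
The constant estimate $I/d$ of a pure state has squared error $1-1/d$. So for large
$R$ the whole innovation process is almost useless for estimating the state in mean
square, although the output determines the state exactly. The instability comes
from the field $T$, a rotation whose speed depends on the state.
\end{remark}

\subsection{The threshold: explicit calculations}

\begin{theorem}
\label{thexpl}
(i) For the qubit with $H=\frac\om2\sigma_1$ and $A=\sqrt{\Ga/2}\,\sigma_3$, where
$\om,\Ga>0$ and $\sigma_j$ are the Pauli matrices,
\[
R=\frac{4\Ga^2+\om^2}{15\,\om^2}.
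\]
Hence the exponent is given by \eqref{eqintro}, and $R>1$ exactly when
$2\Ga^2>7\om^2$.

(ii) Under Hypothesis C, in any dimension,
\[
R>\frac1{11}\cdot\frac{(d^{-1}\tr A^2)^2}{d^{-1}\tr H^2}.
\]
Thus every controllable system with $(d^{-1}\tr A^2)^2\ge11\,d^{-1}\tr H^2$ is
chaotic for all sufficiently small $c\ne0$.
\end{theorem}

\begin{proof}
(i) Hypothesis C clearly holds, and $a^2=\Ga/3$. Write $X_1=v\cdot\sigma/\sqrt2$
and $X_2=w\cdot\sigma/\sqrt2$. Under $\nu_0$, $(v,w)$ is a uniform orthonormal pair
in $\R^3$. We have $\GC_0=\om D_1+\Ga D_3^2$, where $D_j$ generates rotations about
the $j$th axis. Put
\[
f_0=v_3w_3,\qquad f_1=v_2w_3+v_3w_2,\qquad f_2=v_2w_2-v_1w_1 .
\]
Then $g=\Ga f_0$ and $D_3^2f_j=-j^2f_j$. Since $v\cdot w=0$,
\[
D_1f_0=f_1,\qquad D_1f_1=f_2-3f_0,\qquad D_1f_2=-f_1 .
\]
So the solution of \eqref{equ} is
\[
u=\Bigl(\frac{\Ga^2}{3\om^2}+\frac1{12}\Bigr)f_0+\frac\Ga{3\om}f_1+\frac1{12}f_2 .
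\]
The $f_j$ are orthogonal and $\int f_0^2\,d\nu_0=1/15$. Therefore
$S=\Ga(4\Ga^2+\om^2)/(180\om^2)$, and $R=12S/\Ga$.

(ii) Here expectations and the norm $\|\cdot\|_2$ refer to $\nu_0$. We have
$\hat Kx=\hat Ky=0$ and, by cyclicity of the trace,
$\hat\Om\langle A,X_j\rangle=\hat K\langle H,X_j\rangle$. Hence $\hat Kg=0$ and
\[
\hat\Om g=\hat Kk,\qquad k=\langle H,X_1\rangle y+x\langle H,X_2\rangle .
\]
By \eqref{equ} and \eqref{eqSR},
\[
\|g\|_2^2=-\E\,g\,\GC_0u=\E\,u\,\hat\Om g=-\E\,k\,\hat Ku\le\|k\|_2\sqrt{2S}.
\]
Let $A_{01}=e_0^*Ae_1$ and $H_{01}=e_0^*He_1$. Then $g=\mathrm{Im}\,A_{01}^2$ and
$k=2\,\mathrm{Im}(A_{01}H_{01})$. Averaging over the phase of $e_1$ gives
$\|g\|_2^2=\frac12\E|A_{01}|^4$ and $\|k\|_2^2=2\E|A_{01}H_{01}|^2$. By the
Cauchy--Schwarz inequality,
\[
S\ge\frac{(\E|A_{01}|^4)^{3/2}}{16\,(\E|H_{01}|^4)^{1/2}} .
\]
Averaging over $e_1\perp e_0$ gives $\E|A_{01}|^4=\frac2{d(d-1)}\E\,v_A^2$, where
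$v_A=e_0^*A^2e_0-(e_0^*Ae_0)^2$, and similarly for $H$. Finally,
\[
\E\,v_A^2\ge(\E\,v_A)^2=\frac{(\tr A^2)^2}{(d+1)^2},\qquad
\E\,v_H^2\le\E(e_0^*H^2e_0)^2\le\frac{2(\tr H^2)^2}{d(d+1)} .
\]
Collecting these bounds,
\[
R\ge\frac{(d-1)\sqrt d}{2\sqrt2\,(d+1)^{3/2}}\cdot\frac{(\tr A^2)^2}{d\,\tr H^2}.
\]
The first factor increases with $d$ and equals $1/(6\sqrt3)>1/11$ for $d=2$.
\end{proof}

\section{Observation of one self-adjoint operator}
\label{secsa}

Now let $\varphi=0$, so that $L=A$ is self-adjoint, as in \cite{HJS}. The flow is
no longer close to a flow of isometries.

Let $d=2n$ and $\CC^d=\CC^n\oplus\CC^n$. Let $J$ equal $1$ on the first summand and
$-1$ on the second. With $E_{jk}$ the matrix units, put
\begin{equation}
\label{eqmodel}
A=J+\sqrt\ep\sum_{j\le n<k}(E_{jk}+E_{kj}),\qquad \ep=\frac1{4n},\qquad H=\om H_0,
\end{equation}
where $H_0$ is, up to an additive scalar, a real diagonal matrix with rationally
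independent diagonal entries.

\begin{theorem}
\label{thsa}
There is $n_0$ such that, for every $n\ge n_0$ and all sufficiently large $\om$,
the filter \eqref{eqmodel} with $\varphi=0$ is chaotic. Hence the conclusions of
Theorem \ref{thgen} hold for a nonempty open set of pairs $(H,A)$ in dimension
$2n$.
\end{theorem}

\begin{proof}
Step 1. We first average over the fast rotation. On $\KC_0$ we have
$\GC=\om\hat\Om_0+\GC_A$ and $Q=Q_A$, where $\Om_0=-i[H_0,\cdot]$ and both $\GC_A$
and $Q_A$ are quadratic in $A$. Let $F_1,\dots,F_{2n^2}$ be an orthonormal basis of
the Hermitian matrices that anticommute with $J$. The average of $A\otimes A$ over
conjugation by the torus of diagonal unitaries is
$J\otimes J+\ep\sum_lF_l\otimes F_l$. So the torus averages of $\GC_A$ and $Q_A$
are
\[
\GC_*=\GC_J+\ep\sum_l\GC_{F_l},\qquad Q_*=Q_J+\ep\sum_lQ_{F_l}.
\]
They correspond to the filter with no Hamiltonian, coupling operators $J$ and
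$\sqrt\ep F_l$, and independent innovations $B^0$ and $B^l$.

Fix $n$. Suppose that, along a sequence $\om\to\infty$, there are $\GC$-invariant
probabilities $\nu_\om$ with $\int Q\,d\nu_\om\le0$, and let $\nu$ be a limit
point. Dividing the invariance relation by $\om$, we see that $\nu$ is invariant
under the flow of $\hat\Om_0$, hence under its closure, which is the whole torus.
For torus-invariant polynomials $f$ we have $\int\GC_Af\,d\nu_\om=0$, and so
$\int\GC_*f\,d\nu=\int\GC_Af\,d\nu=0$. The relation $\int\GC_*f\,d\nu=0$ extends to
all polynomials, because $\GC_*$ commutes with the torus. Likewise
$\int Q_*d\nu=\int Q_A\,d\nu\le0$.

By Proposition \ref{propdual} it is thus enough to prove that, for large $n$,
\begin{equation}
\label{eqgoal}
\int Q_*\,d\nu>0\quad\text{for every $\GC_*$-invariant probability $\nu$ on }\KC_0 .
\end{equation}
From now on we consider only the averaged filter, $n\ge4$, and the symbols
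$\al,x,y,z$ refer to $J$ instead of $A$.

\smallskip
Step 2. We compute the drift of a suitable substitute for $\log\|\De\|$. Write
$\chi=(\chi_+,\chi_-)$ and $p_\pm=|\chi_\pm|^2/|\chi|^2=(1\pm\al)/2$. In terms of
the innovations, the linear equation of the averaged filter reads
\begin{equation}
\label{eqblocks}
d\chi_+=\chi_+(dB^0+\beta_+dt)+dZ\,\chi_-,\qquad
d\chi_-=\chi_-(-dB^0+\beta_-dt)+dZ^*\chi_+ .
\end{equation}
Here $\beta_\pm=\pm2\al+2\ep p_\mp-(1+\ep n)/2$, and $Z$ is an $n\times n$ matrix
of independent complex Brownian motions with $\E|Z_{jk}(t)|^2=\ep t$.

Let $\chi'$ be the derivative of $\chi$ with respect to the initial condition that
corresponds to $\De$. Let $W_\pm$ be the $n\times2$ matrix $(\chi_\pm,\chi'_\pm)$,
and put
\[
G_\pm=W_\pm^*W_\pm,\qquad m_\pm=\frac{\det G_\pm}{|\chi_\pm|^4},\qquad
\zeta=\frac{\chi_+^*\chi'_+}{|\chi_+|^2}-\frac{\chi_-^*\chi'_-}{|\chi_-|^2}.
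\]
For the moment assume $\det G_\pm>0$. The numbers $m_\pm$ and $\zeta$ do not change
if $(\chi,\chi')$ is multiplied by a scalar or if a multiple of $\chi$ is added to
$\chi'$. Taking $|\chi|=1$ and $\chi'\perp\chi$, one finds
\begin{equation}
\label{eqsplit}
\tfrac12\|\De\|^2=p_+m_++p_-m_-+p_+p_-|\zeta|^2,\qquad
\tfrac12\|\De\|^2(x^2+y^2)=8p_+^2p_-^2|\zeta|^2 .
\end{equation}

Differentiation of \eqref{eqblocks} gives $dW_+=W_+\,d\Lambda+dZ\,W_-$. Here
$d\Lambda$ is upper triangular with equal diagonal entries, and its martingale part
is the scalar $dB^0$. This term does not affect $m_+$, so we may drop it. For
$n\times k$ matrices with $dW_+=dZ\,W_-$, It\^o's formula and the rule
$dZ\,D\,dZ^*=\ep\,(\tr D)\,I\,dt$ give
\begin{equation}
\label{eqdet}
d\log\det G_+=\ep(n-k)\tr(G_+^{-1}G_-)\,dt
+2\,\mathrm{Re}\tr(G_+^{-1}W_+^*\,dZ\,W_-).
\end{equation}
At the given moment we may assume $|\chi|=1$ and $\chi'_+\perp\chi_+$. Then
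$G_+=\mathrm{diag}(p_+,p_+m_+)$, and the diagonal entries of $G_-$ are $p_-$ and
$p_-(m_-+|\zeta|^2)$. Using \eqref{eqdet} with $k=2$ and $k=1$, we get
\begin{align*}
d\log m_+={}&\ep\,\frac{p_-}{p_+}\Bigl((n-2)\frac{m_-+|\zeta|^2}{m_+}-n\Bigr)dt\\
&+2\,\mathrm{Re}\Bigl(\frac{(\chi'_+)^*dZ\,\chi'_-}{p_+m_+}
-\frac{\chi_+^*dZ\,\chi_-}{p_+}\Bigr).
\end{align*}
Moreover,
\[
dp_+=\ep n(p_--p_+)\,dt+4p_+p_-\,dB^0
+2(p_--p_+)\,\mathrm{Re}(\chi_+^*dZ\,\chi_-).
\]
Since $\chi'_+\perp\chi_+$, the covariation of $p_+$ and $\log m_+$ is
$-2\ep p_-(p_--p_+)\,dt$. The symmetric formulas hold for $m_-$ and $p_-$. Hence
\[
\Xi=p_+\log m_++p_-\log m_-
\]
has the drift
\[
\ep\sum_\pm p_\mp\Bigl((n-2)\frac{m_\mp}{m_\pm}-n\log\frac{m_\mp}{m_\pm}-n\Bigr)
+\ep(n-2)|\zeta|^2\sum_\pm\frac{p_\mp}{m_\pm}-2\ep\al^2 .
\]
Each bracket in the first sum is at least $-n\log\frac n{n-2}>-3$. By
\eqref{eqsplit}, $1/m_\pm\ge2p_\pm/\|\De\|^2$, and so
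\[
|\zeta|^2\sum_\pm\frac{p_\mp}{m_\pm}\ge\frac{4p_+p_-|\zeta|^2}{\|\De\|^2}
=\frac{x^2+y^2}{4p_+p_-}\ge x^2+y^2 .
\]
As $\ep(n-2)\ge1/8$, the drift of $\Xi$ is at least
\[
\ell=\tfrac18(x^2+y^2)-5\ep .
\]
Also $\Xi\le2\log\|\De\|$, by \eqref{eqsplit} and the concavity of the logarithm.

\smallskip
Step 3. Let us deduce that every $\GC_*$-invariant probability $\nu$ satisfies
\begin{equation}
\label{eqlower}
2\int Q_*\,d\nu\ge\frac18\int(x^2+y^2)\,d\nu-5\ep .
\end{equation}

If $f\ge0$ is smooth on $\KC_0$, then $\GC_*f=0$ $\nu$-a.e. on $\{f=0\}$. To see
this, integrate $\GC_*(\theta e^{-f/\theta})$ and let $\theta\to0$, using
$|\nabla f|^2\le Cf$ and the fact that $\GC_*f\ge0$ on $\{f=0\}$. For $f=p_\pm$ we
have $\GC_*f=\ep n$ on $\{f=0\}$, so $p_\pm>0$ $\nu$-a.e. Next take
$f=\det G_+/\det(G_++G_-)$. At a point with $f=0$ and $p_+>0$ we may assume
$|\chi|=1$ and $\chi'_+=0$, and then
\[
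\GC_*f=\ep(n-1)p_+|\chi'_-|^2/\det(G_++G_-)>0 .
\]
The same holds for $G_-$. Hence $\det G_\pm>0$ $\nu$-a.e.

This property is preserved in time. By \eqref{eqdet}, and since $\beta_\pm$ are
bounded, the drift of $\log\det G_\pm$ is bounded below. The process itself is
bounded above on finite intervals. So its local martingale part is bounded above
and converges at the first zero of $\det G_+\det G_-$. Therefore no such zero can
occur.

Thus, for $\nu$-a.e. starting point and $\|\De_0\|=1$, Step 2 and localization give
\[
\E\int_0^t(2Q_*-\ell)\,dt'\ge\Xi_0>-\infty .
\]
Divide by $t$, integrate with respect to $\nu$ and let $t\to\infty$. As $2Q_*-\ell$
is bounded, Fatou's lemma and the invariance of $\nu$ yield \eqref{eqlower}.

\smallskip
Step 4. Suppose that \eqref{eqgoal} fails for some measures $\nu_n$ along a
sequence $n\to\infty$. In this step constants do not depend on $n$. Put
$w=|x|+|y|+|z|$, a uniformly bounded function. By \eqref{eqgqpure} and Bessel's
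inequality,
\[
Q_*=x^2-y^2-2z^2+O(\ep).
\]
From \eqref{eqlower} we get $\int(x^2+y^2)\,d\nu_n\le40\ep$ and
$\int Q_*d\nu_n\ge-5\ep/2$. Hence
\begin{equation}
\label{eqsmall}
\int w^2\,d\nu_n\le C\ep .
\end{equation}

Since $J^2=1$, $JF_l=-F_lJ$ and $2\ep n=1/2$,
\[
d\al=-\tfrac12\al\,dt+2(1-\al^2)\,dB^0
-2\sqrt\ep\,\al\sum_l\langle F_l,\rho\rangle\,dB^l .
\]
The derivative $\xi=\langle J,\De\rangle$ of $\al$ therefore satisfies
\[
d\xi=-\tfrac12\xi\,dt-4\al\xi\,dB^0
-2\sqrt\ep\sum_l\langle F_l,\al\De+\xi\rho\rangle\,dB^l ,
\]
while by \eqref{eqlog} and \eqref{eqgqpure}
\[
d\log\|\De\|=Q_*\,dt-\sqrt2\,z\,dB^0-\sqrt{2\ep}\sum_l\langle F_l,X_3\rangle\,dB^l .
\]
Since $PJP=\al P+O(w)$, we also have
\[
\sum_l\langle F_l,X\rangle^2=\tfrac12(1-\tr JXJX)=\tfrac12(1-\al^2)+O(w).
\]
Let $v=x/\sqrt\ep=\xi/(\sqrt\ep\,\|\De\|)$. For smooth compactly supported
$f(\al,v)$, It\^o's formula now gives $\GC_*f=\AC f+O(w+\sqrt\ep)$, where
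\begin{align*}
\AC={}&2(1-\al^2)^2\partial_\al^2-8\al(1-\al^2)v\,\partial_\al\partial_v
+\al^2(8v^2+1-\al^2)\,\partial_v^2\\
&-\tfrac12\al\,\partial_\al-\tfrac12v\,\partial_v .
\end{align*}

By \eqref{eqsmall}, the laws of $(\al,v)$ under $\nu_n$ have a limit point $\pi$ on
$[-1,1]\times\R$, with $\int v^2d\pi<\infty$ and $\int\AC f\,d\pi=0$ for all such
$f$. Multiplying by a cutoff $\phi(v/\theta)$ and letting $\theta\to\infty$, we
extend the last identity, by dominated convergence, to polynomials of degree at
most two in $v$. Now
\[
\AC\bigl[(5+2\al^2)v^2\bigr]=(3-4\al^2+104\al^4)\,v^2+2\al^2(1-\al^2)(5+2\al^2).
\]
Both terms are nonnegative, so $\al\in\{0,1,-1\}$ $\pi$-a.s. Next,
$\AC\al^4=24\al^2(1-\al^2)^2-2\al^4$ shows that $\al=0$ $\pi$-a.s. But then
$\AC\al^2=4(1-\al^2)^2-\al^2$ has mean $4$ instead of $0$. This contradiction
proves \eqref{eqgoal}.
\end{proof}

\begin{remark}
The proof gives no numerical value of $n_0$. We do not know the smallest dimension
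in which a filter with $\varphi=0$ can be chaotic.
\end{remark}

\section{Mixed states: inefficient detection}
\label{secmix}

For a detector of efficiency $\eta\in(0,1]$ the filtering equation is
\begin{equation}
\label{eqeta}
d\rho_t=\LC\rho_t\,dt+\sqrt\eta\,V(\rho_t)\,dB_t .
\end{equation}
It preserves the set of all density matrices \cite{BG}, but for $\eta<1$ it does
not preserve $\PC$. So we must also control perturbations that are not tangent to
$\PC$.

\begin{theorem}
\label{thmix}
Consider the qubit of Theorem \ref{thexpl} with $\Ga^2>11\om^2$. For every
sufficiently small $c\ne0$ there are $\eta_0<1$ and $\delta>0$ with the following
property. If $\eta_0\le\eta\le1$, $\rho_0$ is any density matrix and $\De_0\ne0$ is
any traceless Hermitian matrix, then the solution of the linearization of
\eqref{eqeta} satisfies
\[
\liminf_{t\to\infty}\frac1t\log\|\De_t\|\ge\delta\quad\text{a.s.}
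\]
\end{theorem}

\begin{proof}
The assumption means that $R>3$. Write $\rho=(1+r\cdot\sigma)/2$ and
$X=v\cdot\sigma/\sqrt2$, with $|r|\le1$ and $|v|=1$, and keep $h=0$. The orbits of
$SU(2)$ on this compact set are labelled by $p=|r|^2$ and $\tau=r\cdot v$. First
let $\eta=1$. Formula \eqref{eqaver} remains valid, and we compute its right side.

In the basis $\sigma_j/\sqrt2$ we have $N=-\sqrt{2\Ga}\,(r_3v+v_3r)$, and
$\|KX\|^2=2\Ga(1-v_3^2)$. Averaging \eqref{eqgq} gives
\[
\bar q=\frac{2\Ga}3\bigl((p+\tau^2)-1-(p+3\tau^2)\bigr)=-\frac{2\Ga}3(1+2\tau^2).
\]

Next, $\hat T=2\al\hat K+T_1$. The first term has zero average on any function,
because $\hat K\al=0$. The field $T_1$ moves only $v$. It is induced on the unit
sphere by the traceless linear map $X\mapsto2\langle A,X\rangle K\rho$. Hence its
divergence is $-6g$, and $T_1\tau=-2g\tau$. The matrix $i[\rho,X]$ is orthogonal to
$X$ and has squared norm $p-\tau^2$, so $\overline{gu}=(p-\tau^2)S$. For fixed $r$
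and uniform $v$, the variable $\tau$ is uniform on $[-\sqrt p,\sqrt p]$.
Integrating by parts against a test function of $\tau$, as in Proposition
\ref{propkey}, we find
\[
\overline{\hat Tu}=6\,\overline{gu}-2\,\partial_\tau(\tau\,\overline{gu})=4Sp .
\]
Since $8S=2\Ga R/3$ and $\tau^2\le1$, the right side of \eqref{eqaver} is at least
\[
\frac{2\Ga}3(Rp-3)\,c^2+O(|c|^3).
\]

Finally, It\^o's formula gives $\GC p=c^2f$ with $f=2\Ga(1-p)(1-r_3^2)$, and
$\bar f\ge\frac{4\Ga}3(1-p)$. Let $u_3$ solve \eqref{eqpoisson} for this $f$. Then
\[
Q+\GC\Bigl(2cu+c^2u_2+\frac R2(p+c^2u_3)\Bigr)\ge\frac{2\Ga}3(R-3)\,c^2+O(|c|^3).
\]
For small $c\ne0$ the right side is positive. With $c$ fixed, the drift $Q$ and the
coefficients of $\GC$ depend continuously on $\eta$. So the left side stays above
some $\delta>0$ on the whole compact set for $\eta$ close to $1$. We conclude as in
Step 1 of the proof of Theorem \ref{thgen}.
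\end{proof}

\end{document}
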